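\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\title{Triangles in Graphs of Bounded Degree: A Proof by One Double Count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Chase's theorem that, among graphs with a given number of
vertices and all degrees at most $d$, the number of triangles is maximized by disjoint
copies of $K_{d+1}$ and at most one smaller clique. The proof counts a single
configuration in two ways, and needs neither induction nor a classification of
four-vertex subgraphs. It also gives the extremal graphs and extends to larger cliques.
\end{abstract}

\section{Introduction}

Let $n$ and $d$ be positive integers, and throughout write $n=q(d+1)+r$ with
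$0\le r\le d$. Answering a question of Galvin \cite{Galvin}, Cutler and Radcliffe
\cite{CR1} showed that no $n$-vertex graph with degrees at most $d$ has more cliques than
$qK_{d+1}\sqcup K_r$. For $q=1$, the same statement for cliques of each fixed size
$t\ge3$ was proposed by Engbers and Galvin \cite{EG} and proved by Gan, Loh, and Sudakov
\cite{GLS}, who conjectured it for all $q$ and reduced it to the case $t=3$. Cutler and
Radcliffe \cite{CR2} handled $d\le6$, and Chase \cite{Chase} settled the conjecture by
proving the following.

\begin{theorem}[Chase]\label{thm:triangles}
If $G$ has $n$ vertices and all its degrees are at most $d$, then $G$ contains at most
$q\binom{d+1}{3}+\binom r3$ triangles.
\end{theorem}

Chase finds, by averaging, a closed neighborhood that meets few triangles, deletes it,
and inducts. His averaging identity, whose proof he credits to Kor\'andi, compares three
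families of $4$-tuples on each of seven induced subgraphs. The simplest previous proof
we know is that of Chao and Dong \cite{CD}, which treats all $t\ge3$. They bound the
tuples with a repeated vertex separately, compare the rest with an auxiliary family on
three types of induced subgraph, and finish with Chase's two-case induction. A recent
variant of the identity, due to Chen, Gong, Lu, Tu, and Yuan \cite{CGLTY}, is likewise
checked subgraph by subgraph.

In this paper, we prove Theorem \ref{thm:triangles} without such a comparison. For a
vertex $v$, let $G_v$ be the graph obtained from $G$ by making the closed neighborhood of
$v$ a complete component: add all missing edges inside it, and delete all edges leaving
it. Everything rests on the next lemma.

\begin{lemma}\label{lem:key}
If $G$ is not a disjoint union of cliques, then some $G_v$ has more triangles than $G$.
\end{lemma}

We prove it by counting the triangles $xyz$ together with a fourth vertex $v$ that is
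adjacent to $x$ but not to $y$. Seen from $v$, this is a triangle lost in passing to
$G_v$. Seen from $x$, it is a triangle $vyz$ gained in passing to $G_x$. We never need to
ask whether $v$ is adjacent to $z$, and triangles that are neither lost nor gained are
never counted. Since the lemma gives a strict improvement, it shows at once that every
extremal graph is a disjoint union of cliques.

The same count proves the general result directly, without the reduction in \cite{GLS}.

\begin{theorem}[Chase; Gan, Loh, and Sudakov]\label{thm:cliques}
Let $t\ge3$. If $G$ has $n$ vertices and all its degrees are at most $d$, then $G$
contains at most $q\binom{d+1}{t}+\binom rt$ cliques of size $t$.
\end{theorem}

Finally, we record what is borrowed. Averaging over closed neighborhoods is Chase's idea,
and Lemma \ref{lem:key} can also be deduced from his identity \cite[Lemma 2]{Chase}; our
contribution is the direct double count of losses against gains. The operation
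$G\mapsto G_v$ is used by Liu and O \cite[Section 6]{LO}, together with a weighted form
of the Chao--Dong inequality, and it is related to the folding of Cutler and Radcliffe
\cite{CR1,CR2}. Counting triples by the vertices at which an edge meets a non-edge is
familiar from the usual proof of Goodman's formula \cite{Goodman}. No result from these
papers is assumed below.

\section{Notation}

Graphs are finite and simple, and $E$ is the edge set of $G$. A \emph{non-edge} is a pair
of distinct non-adjacent vertices. We write $N(v)$ for the set of neighbors of $v$,
$d(v)=|N(v)|$, and $N[v]=N(v)\cup\{v\}$. In $G_v$, the vertices of $N[v]$ have degree
$d(v)$ and no other vertex has gained a neighbor, so passing from $G$ to $G_v$ does not
increase the maximum degree.

Let $\ell(v)$ be the number of triangles of $G$ with vertices both inside and outside
$N[v]$, and let $g(v)$ be the number of $3$-subsets of $N[v]$ that are not triangles of
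$G$. In passing from $G$ to $G_v$, exactly $\ell(v)$ triangles are lost and exactly
$g(v)$ are gained.

\section{Proof of Theorem \ref{thm:triangles}}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Let $Q$ be the set of $4$-tuples $(v,x,y,z)$ of distinct vertices such that
\[
xyz\text{ is a triangle},\qquad vx\in E,\qquad vy\notin E.
\]

Fix $v$. To complete the tuple is to choose a triangle and one of its edges $xy$ with
$x\in N[v]$ and $y\notin N[v]$. (Such a triangle avoids $v$, because it contains $y$.)
A triangle with vertices both inside and outside $N[v]$ has exactly two such edges.
Hence $|Q|=2\sum_v\ell(v)$.

Fix $x$ instead. To complete the tuple is to choose a $3$-subset of $N(x)$ and a vertex
$y$ of it at which an edge $yz$ and a non-edge $yv$ of that subset meet. A $3$-set has
exactly two such vertices if it spans one or two edges, and none otherwise. So there are
at most $2g(x)$ completions. There are strictly fewer if $x$ has two non-adjacent
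neighbors $u,w$, since $g(x)$ also counts $\{x,u,w\}$, which is not a subset of $N(x)$.

Some $x$ does have two non-adjacent neighbors, as some component of $G$ is not complete.
Therefore
\[
2\sum_v\ell(v)=|Q|<2\sum_x g(x),
\]
and so $\ell(v)<g(v)$ for some $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:triangles}]
Among $n$-vertex graphs with degrees at most $d$, choose $G$ with the most triangles and,
subject to that, the most edges. By Lemma \ref{lem:key}, $G$ is a disjoint union of
cliques. If two of them had sizes $b\le a\le d$, we could move a vertex from the $K_b$ to
the $K_a$. This respects the degree bound, increases the number of edges, and changes the
number of triangles by $\binom a2-\binom{b-1}2\ge0$, contrary to the choice of $G$. So
at most one of the cliques has fewer than $d+1$ vertices, that is,
$G=qK_{d+1}\sqcup K_r$.
\end{proof}

\begin{remark*}
The equality cases stated in \cite{Chase} follow too. Let $d\ge2$, as otherwise there are
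no triangles. By Lemma \ref{lem:key}, every graph attaining the bound is a disjoint union
of cliques, and the move above strictly gains triangles if $a\ge2$. So if more than one
component has at most $d$ vertices, all such components are single vertices. There are
then only two of them, since three could be joined into a triangle. Thus the extremal
graphs are $qK_{d+1}\sqcup K_r$ and, when $r=2$, also $qK_{d+1}\sqcup 2K_1$.
\end{remark*}

\section{Proof of Theorem \ref{thm:cliques}}

Fix $t\ge3$. Now let $\ell(v)$ count the $t$-cliques with vertices both inside and
outside $N[v]$, and let $g(v)$ count the $t$-subsets of $N[v]$ that are not cliques.
These are the numbers of $t$-cliques lost and gained in passing to $G_v$. We repeat the
count, with the vertex $z$ replaced by a set.

\begin{lemma}\label{lem:cliques}
If some vertex of degree at least $t-1$ in $G$ has two non-adjacent neighbors, then some
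$G_v$ has more $t$-cliques than $G$.
\end{lemma}

\begin{proof}
Let $Q$ be the set of tuples $(v,x,y,Z)$, where $Z$ is a set of $t-2$ vertices and
$v,x,y$ are distinct vertices outside $Z$, such that
\[
\{x,y\}\cup Z\text{ is a clique},\qquad vx\in E,\qquad vy\notin E.
\]

Fix $v$. A $t$-clique with exactly $j$ vertices in $N[v]$, where $0<j<t$, avoids $v$ and
gives $j(t-j)\ge t-1$ choices of $(x,y)$. So there are at least $(t-1)\ell(v)$
completions.

Fix $x$ instead. The set $S=\{v,y\}\cup Z$ is a $t$-subset of $N(x)$ that is not a
clique, and $v$ lies on every non-edge of $S$. Given $S$, the tuple is determined by
$(v,y)$. If $S$ has just one non-edge, there are $2\le t-1$ choices of $(v,y)$. If it has
more, there is at most one choice of $v$, and then at most $t-1$ choices of $y$. So there
are at most $(t-1)g(x)$ completions. There are strictly fewer when $x$ is the vertex in
the hypothesis, since $g(x)$ then also counts a $t$-set containing $x$.

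Hence $(t-1)\sum_v\ell(v)\le|Q|<(t-1)\sum_x g(x)$, and $\ell(v)<g(v)$ for some $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cliques}]
Among $n$-vertex graphs with degrees at most $d$, choose one with the most $t$-cliques,
and delete its edges that lie in no $t$-clique. Every non-isolated vertex now has degree
at least $t-1$, so by Lemma \ref{lem:cliques} the graph is a disjoint union of cliques.
As long as two of them have sizes $b\le a\le d$, move a vertex from the $K_b$ to the
$K_a$. Each move changes the number of $t$-cliques by
$\binom a{t-1}-\binom{b-1}{t-1}\ge0$ and increases the number of edges. The process
therefore stops, and it can only stop at $qK_{d+1}\sqcup K_r$.
\end{proof}

\end{document}
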